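# Neuralized Fermionic Tensor Networks Converge at Fixed Bond Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuralized fermionic tensor network states (NN-fTNS) have been observed to beat pure fTNS of the same bond dimension $D$ by one to two orders of magnitude in energy error. We prove that for broad classes of gapped systems $D$ can be held fixed, independent of the accuracy and of the number of sites $N$, while the error falls almost exponentially with the range $R$ of the neural network. For every gapped chain, the error in the wavefunction is at most $CNe^{-cR/\log R}$. In two dimensions, for weakly coupled interacting clusters and for the weakly perturbed toric code, $D=2$ gives error $C_\alpha Ne^{-R^\alpha}$ for every $\alpha<1$, and the network is contracted exactly in linear time. For a dimerized Hubbard model, the energy error per site at $D=2$ is at most $C_\alpha e^{-R^\alpha}$. Already at $U=0$, pure fermionic PEPS of any fixed $D$ retain a nonzero error per site, so the gain from neuralization is unbounded.

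***Introduction.***

Du, Chen and Chan [1] introduced NN-fTNS, in which a neural network reads the occupation configuration and modifies the local tensors of a fermionic tensor network [2]. The construction builds on tensor network functions and tensor backflow [3]. For the Hubbard model they found a roughly constant gain of one to two orders of magnitude at equal $D$, and linear cost when the network has finite range. Their evidence for convergence through the network alone was preliminary. Since then, a deep NN-fPEPS with $D=4$ has reached energies comparable to a pure fPEPS with $D=20$ [4]. Neural Gaussian PEPS have replaced approximate contraction by an exact one of cost $O(N^{3/2})$ [5]. These results are numerical, and they leave open whether $D$ must eventually grow.

In the rigorous theory of pure tensor networks, $D$ does grow. Gapped chains are approximated with bond dimension subpolynomial in $N$ [6]. A recent preprint obtains polynomial bond dimension for gapped square lattices [7]. Local approximations use a $D$ that increases with the accuracy [8]. For neural states, Yang *et al.* [9] represent the probabilities $|\psi(n)|^2$, without signs, assuming that conditional correlations decay. Short-range measurement-induced entanglement is likewise a hypothesis in sampling algorithms for two-dimensional circuits [10], and cluster expansions have been used to bound conditional correlations of circuit outputs [11].

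Here we derive the required decay from the Hamiltonian and turn it into an NN-fTNS with the correct phases and fermionic signs. To our knowledge these are the first bounds showing near-exponential convergence of NN-fTNS at fixed $D$. They are statements about expressivity, and we report no simulations. Proofs are in the Supplemental Material (SM).

***Finite-range NN-fTNS and conditional matrices.***

Let $\Lambda$ be an open chain or a rectangle in $\mathbb Z^2$ with $N$ sites, with distances in the maximum norm. Each site carries a Fock space of dimension $d$ with occupation basis $|n_x\rangle$. Each bond carries the graded space $\mathbb C^{m|m}$, with $m$ even and $m$ odd states, so $D=2m$.

We write $\mathcal N(D,R)$ for the set of vectors

$$|\xi\rangle=\sum_n \mathcal C\Big[\bigotimes_x T^{[x]}(n)\Big],\qquad T^{[x]}(n)=|n_x\rangle\otimes t_x(n).\tag{1}$$

Here $\mathcal C$ is exact graded contraction, each $T^{[x]}$ has a fixed total parity, and the complex tensor $t_x(n)$ depends only on occupations within distance $R$ of $x$. A two-layer perceptron with one rectified neuron per local pattern realizes any such $t_x$. Equation (1) is thus the finite-range Ansatz of Ref. [1] with unrestricted width, and $R=0$ is a pure fTNS. We call the network *monomial* if every $t_x(n)$ has at most one nonzero entry.

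Split $\Lambda$ into regions $X,B,Y$, with $B$ separating $X$ from $Y$, and order the modes in that sequence. For each configuration $b$ of $B$, the *conditional matrix* of a state $\psi$ is $\Psi_b(n_X,n_Y)=\langle n_X,b,n_Y|\psi\rangle$. In terms of its singular values, define

$$\varepsilon_r(\psi;B)^2=\sum_b\sum_{j>r}\sigma_j(\Psi_b)^2.\tag{2}$$

This is the squared distance from $\psi$ to the vectors whose conditional matrices all have rank at most $r$. Hence $\varepsilon_r$ is 1-Lipschitz in $\psi$. It cannot increase when $B$ is widened, since widening passes to submatrices.

On a chain, take $B$ to be an interval of $2R$ sites. Cutting its central bond shows that every $\xi\in\mathcal N(D,R)$ has conditional rank at most $D$, so $\|\psi-\xi\|\ge\varepsilon_D(\psi;B)$. Shen and Wang use a similar bound for string-bond states [12]. The bond dimension must therefore carry the entanglement that survives a measurement of $B$. We show that it needs to carry little else.

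***Convergence for every gapped chain.***

**Theorem 1.** *Let $H$ be a sum of even nearest-neighbor terms of norm at most 1 on a chain, with a unique ground state $\psi$ and gap at least $\Delta$. Let $r$ be such that keeping $r$ Schmidt vectors at any one cut discards weight at most $10^{-4}$. For every $R\ge2$ there is $\xi\in\mathcal N(4r,R)$ with*

$$\|\psi-\xi\|\le CN\exp(-cR/\log R).\tag{3}$$

*The constants $C,c>0$ depend only on $d,\Delta,r$, and $r$ can be chosen to depend only on $d,\Delta$.*

Thus, once a pure MPS is moderately accurate at each cut, four times its bond dimension suffices for arbitrary accuracy. Neither translation invariance nor weak coupling is assumed.

The proof uses a measure of how far the conditional matrices are from rank $2r-1$. This measure is approximately submultiplicative when two measured intervals are placed in series, so a small value at one scale is repeatedly squared. It is a version of Gour's concurrence monotones for entanglement swapping [13]. Related exterior-power arguments appear in work on quantum trajectories and localizable entanglement [14].

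***Convergence in two dimensions.***

Let $Q_s(z)$ be the box of sites within distance $s$ of $z\in\Lambda$. Let $B_z(s,s')=Q_{s'}(z)\setminus Q_s(z)$ be a ring of width $s'-s$, with inside $X$ and outside $Y$. We call a normalized state $\varphi$ of definite parity a *reference state* if, for some $D$ and $R_0$:

(a) $\varphi\in\mathcal N(D,R_0)$;

(b) $\varepsilon_1(\varphi;B)=0$ for every ring $B$ of width at least $R_0$;

(c) its reduced states satisfy $\rho_{XY}=\rho_X\otimes\rho_Y$ for every such ring.

Any product of states of definite parity on bounded connected clusters is a monomial reference state with $D=2$. So is the toric code [15], stored in the spins of singly occupied orbitals (SM S-4).

**Theorem 2.** *Let $H_0$ and $V$ be sums of even terms of bounded norm and range, and let the ground state of $H_0$ be a reference state $\varphi$. Suppose that $H_0+t\lambda V$ has a unique ground state and gap at least $\Delta$ for $0\le t\le1$, and let $\psi$ be the ground state at $t=1$. There is $\lambda_0>0$ such that, if $|\lambda|\le\lambda_0$, then for every $\alpha<1$ and every $R$ there is $\xi\in\mathcal N(D,R)$ with*

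$$\|\psi-\xi\|\le C_\alpha N\exp(-R^\alpha).\tag{4}$$

*The bond dimension is that of $\varphi$, and $\xi$ is monomial if $\varphi$ is. The constants do not depend on $\Lambda$, and $\lambda_0$ does not depend on $\alpha$.*

For decoupled clusters with unique, uniformly gapped ground states, the gap assumption holds automatically at small $\lambda$ [16]. The value $D=2$ is then optimal whenever site parities fluctuate, because a single state per bond would freeze the parity of every site.

Weak coupling is used only to bring $\varepsilon_1$ below a universal threshold at one length scale. A bootstrap, in the spirit of finite-size criteria in percolation [17], then gives decay at all larger scales. The main obstacle is that amplitudes can vanish or cancel, so their ratios are uncontrolled. We divide only by amplitudes sampled with Born weights, which on average does not amplify errors. This step adapts length-squared sampling and gate-by-gate simulation [18].

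***Energies of a dimerized Hubbard model.***

On an $L\times L$ lattice with $L$ even, consider

$$H=-\sum_{\langle x,y\rangle,\sigma}t_{xy}\,(c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{h.c.})+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12).\tag{5}$$

Here $t_{xy}=1$ on a columnar covering by horizontal dimers, and $t_{xy}=\lambda>0$ on all other bonds. Let $E_0$ be the ground-state energy, and $E(\xi)$ the energy of the normalized state $\xi$.

**Theorem 3.** *(i) For every $U\ge0$ there is $\lambda_0(U)>0$ such that, for $\lambda\le\lambda_0(U)$, every $\alpha<1$ and all $L$ and $R$, some nonzero monomial $\xi\in\mathcal N(2,R)$ satisfies*

$$\frac{E(\xi)-E_0}{N}\le C_\alpha e^{-R^\alpha}.\tag{6}$$

*(ii) Let $U=0$ and $0<\lambda\le1/4$. For every $D$ there is $e_D>0$ such that, for all large $L$, every exactly contracted pure fPEPS of bond dimension $D$ has $(E-E_0)/N\ge e_D$.*

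Where both parts apply, the NN-fPEPS with $D=2$ beats the best pure fPEPS of any given bond dimension by a factor of at least $e_De^{R^\alpha}/C_\alpha$. For comparison, tabulating the ground states of independent blocks of side $R$ gives only an $O(1/R)$ bound on the error per site.

***Cost on large lattices.***

For a monomial network, every boundary MPS is a graded product of basis vectors. Contraction with auxiliary bond dimension $\chi=1$ is therefore exact. The neural network supplies local scalar factors, as in a correlator product state [19], and selects the odd bonds. The graded contraction supplies the nonlocal fermionic sign.

A local move changes $O(R^2)$ tensors, and its contribution to the local energy is determined by that patch alone. At fixed $R$, an amplitude, a Monte Carlo sweep and a local energy each cost $O(N)$, with no truncation. By Eq. (6), a prescribed accuracy per site is reached with $R$ independent of $N$.

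| Ansatz | Systems | $D$ for inverse-polynomial error | Range $R$ |
|---|---|---|---|
| MPS [6] | gapped chains | $N^{o(1)}$ | 0 |
| NN-fMPS (Theorem 1) | gapped chains | constant | $O(\log N\log\log N)$ |
| PEPS [7] | gapped square lattices | $\mathrm{poly}(N)$ | 0 |
| NN-fPEPS (Theorem 2) | weakly coupled clusters, perturbed toric code | 2 | $(\log N)^{1+\delta}$, any $\delta>0$ |

***Discussions.***

For the systems above, the neural range alone drives the error to zero almost exponentially, and in two dimensions this is compatible with exact contraction at linear cost.

The results have three limitations. First, the construction uses up to $d^{2R+1}$ neurons per site on a chain and $d^{(2R+1)^2}$ in two dimensions. These widths are quasipolynomial in the inverse error, and we do not claim fewer parameters than a pure fTNS. Second, we do not show that variational optimization finds these states. Third, Theorem 2 covers fewer Hamiltonians than Ref. [7]. It does not cover the uniform doped Hubbard model, so the benchmark energies of Refs. [1,4,5] are not improved here. Whether a fixed $D$ suffices throughout a two-dimensional gapped phase remains open.

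---

# Supplemental Material

On a chain we order the modes from left to right. For rings about a center $z$ we order them by distance from $z$, so that concentric rings are intervals. In the Jordan–Wigner representation, an even operator supported in an interval acts only on that tensor factor. Reordering modes within $X$, $B$ or $Y$ leaves the singular values of $\Psi_b$ unchanged.

## S-1. Measured regions in series

Fix $k\ge2$. For a matrix $F$ with squared singular values $w_1\ge w_2\ge\cdots$, let $e_k(w)=\|\wedge^kF\|_2^2$ be their $k$th elementary symmetric polynomial. Here $\|\cdot\|_2$ is the Frobenius norm. Define

$$\nu(F)=[k!\,e_k(w)]^{1/k},\qquad \mu_k(\psi;B)=\sum_b\nu(\Psi_b),\qquad \theta(B)=\|\rho_{XY}-\rho_X\otimes\rho_Y\|_1 .$$

Since $k!\,e_k(w)\le(\sum_jw_j)^k$, we have $\nu(F)\le\|F\|_2^2$. Hence $\mu_k\le1$ for normalized states.

**Lemma 1.** *For normalized $\psi$,*

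$$\varepsilon_{k-1}^2\le e\,\mu_k,\qquad \mu_{2r}\le2\varepsilon_r.\tag{S1}$$

*For consecutive intervals $B_1,B,B_2$,*

$$\mu_k(B_1\cup B\cup B_2)\le e^2\mu_k(B_1)\,\mu_k(B_2)+6k\,\theta(B)^{1/k}.\tag{S2}$$

*Proof.* **A factorization.** Put $\gamma(P)=\|\wedge^kP\|^{2/k}$, using the operator norm. We claim that every $F$ can be written as

$$F=PZ,\qquad \gamma(P)\,\|Z\|_2^2\le e\,\nu(F).\tag{S3}$$

If $\operatorname{rank}F<k$, take $P$ to be the projector onto the range of $F$, so that $\gamma(P)=0$. Otherwise we use water filling, as in Ref. [20]. By continuity there is $\tau\ge w_k$ with $\sum_j\min(1,w_j/\tau)=k$. Set $P=\max(FF^\dagger,\tau)^{1/2}$ and $Z=P^{-1}F$, so that $\|Z\|_2^2=k$.

Let $h<k$ be the number of $w_j$ exceeding $\tau$. The numbers $w_j/\tau$ with $j>h$ lie in $[0,1]$ and sum to $k-h$. They are majorized by $(1,\dots,1,0,\dots,0)$, so by Schur concavity their $e_{k-h}$ is at least 1. Hence

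$$\gamma(P)^k=w_1\cdots w_h\,\tau^{k-h}\le e_k(w).$$

Together with $k!\ge(k/e)^k$, this gives (S3).

**Proof of (S1).** If $\operatorname{rank}F\ge k$, then $\sum_{j\ge k}w_j\le k\tau\le k\gamma(P)\le e\,\nu(F)$. Otherwise the left side vanishes. Summing over $b$ gives the first inequality.

For the second, $(2r)!\,e_{2r}$ is a sum over ordered tuples of $2r$ distinct indices, and in each tuple at least $r$ indices exceed $r$. Therefore

$$(2r)!\,e_{2r}(w)\le\binom{2r}{r}\Big(\sum_{j>r}w_j\Big)^r\Big(\sum_jw_j\Big)^r .$$

Take the $2r$th root, use $\binom{2r}{r}\le4^r$, and sum over $b$ with the Cauchy–Schwarz inequality.

**Continuity.** If $\|F\|_2,\|F'\|_2\le g$, then

$$\|\wedge^kF-\wedge^kF'\|_2\le\|F^{\otimes k}-F'^{\otimes k}\|_2\le k\,g^{k-1}\|F-F'\|_2 .$$

The map $x\mapsto x^{2/k}$ is subadditive, $(k!)^{1/k}\le k$, and $k^{2/k}<3$. Thus $|\nu(F)-\nu(F')|\le3k\,\|F-F'\|_2^{2/k}g^{2-2/k}$. For vectors of norm at most 1, Hölder's inequality over $b$ gives

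$$|\mu_k(\psi)-\mu_k(\psi')|\le6k\,\|\psi-\psi'\|^{2/k}.\tag{S4}$$

**Proof of (S2).** Let $X,Y$ be the two sides of $B$, so that $X\supset B_1$ and $Y\supset B_2$. The vector $\psi\otimes\psi$ purifies $\rho_X\otimes\rho_Y$. Its purifying system is $E_1\otimes E_2$, where $E_1$ is $BY$ in the first copy and $E_2$ is $XB$ in the second.

By Uhlmann's theorem and the Fuchs–van de Graaf inequality, there is an isometry $J:B\to E_1\otimes E_2$ with $\|J\psi-\psi\otimes\psi\|\le\theta(B)^{1/2}$. Put $\psi'=J^\dagger(\psi\otimes\psi)$. Then $\|\psi'\|\le1$ and $\|\psi-\psi'\|\le\theta(B)^{1/2}$.

The conditional matrix of $\psi'$ at $(b_1,b,b_2)$ is $\Psi_{b_1}\Gamma_b\Psi_{b_2}$. Here $\Psi_{b_i}$ is the conditional matrix of $\psi$ for $B_i$, and $\Gamma_b$ is the complex conjugate of $J|b\rangle$ viewed as a matrix. The $\Gamma_b$ are orthonormal.

By (S3) and its transpose, write $\Psi_{b_1}=PZ$ and $\Psi_{b_2}=Z'P'$. Exterior powers are multiplicative, so

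$$\begin{aligned}\sum_b\nu(\Psi_{b_1}\Gamma_b\Psi_{b_2})&\le\gamma(P)\gamma(P')\sum_b\|Z\Gamma_bZ'\|_2^2\\&\le\gamma(P)\gamma(P')\,\|Z\|_2^2\,\|Z'\|_2^2\\&\le e^2\,\nu(\Psi_{b_1})\,\nu(\Psi_{b_2}).\end{aligned}$$

The middle step is Bessel's inequality, applied to each matrix entry. Summing over $b_1,b_2$ and applying (S4) proves (S2). ∎

## S-2. Proof of Theorem 1

### a. Decoupling across an interval

The Jordan–Wigner transformation maps $H$ to a nearest-neighbor spin chain. We use two known facts, with constants depending only on $d$ and $\Delta$.

1. The Rényi-$\frac12$ entropy of every cut is bounded [6]. Hence keeping $s$ Schmidt vectors discards weight at most $C/s$. This also shows that $r$ exists.
2. Operators of norm 1 on opposite sides of an interval $B$ have connected correlation at most $Ce^{-\kappa|B|}$, whatever the size of their supports [21].

Compress $\rho_{XY}-\rho_X\otimes\rho_Y$ to the leading $s$ Schmidt vectors of $X$. By the first fact and the gentle measurement lemma, this changes it by at most $4\sqrt{C/s}$ in trace norm. By the second fact, each of the $s^2$ remaining blocks has trace norm at most $Ce^{-\kappa|B|}$. Choosing $s=\lceil e^{\kappa|B|/3}\rceil$ gives

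$$\theta(B)\le C'e^{-\kappa|B|/6}.\tag{S5}$$

### b. Doubling the interval

Set $k=2r$, $\ell_0=1$ and $\ell_{j+1}=2\ell_j+2^jm_0$. Then $\ell_j=2^j(1+jm_0/2)$. Let $a_j$ be the largest value of $\mu_k(\psi;B)$ over intervals of $\ell_j$ sites.

Truncating $\psi$ to Schmidt rank $r$ at the left edge of $B$ gives conditional rank at most $r$. Hence $\varepsilon_r\le10^{-2}$, and (S1) gives $a_0\le0.02<1/(2e^3)$.

By (S5), we can fix the integer $m_0$ so large that $6k\,\theta(B)^{1/k}\le e^{-2^{j+1}}/(4e^2)$ whenever $|B|=2^jm_0$, for all $j\ge0$. Then (S2) gives

$$a_{j+1}\le e^2a_j^2+\frac{e^{-2^{j+1}}}{4e^2}.$$

By induction, $a_j\le e^{-2^j}/(2e^2)$. From (S1) we conclude that

$$\varepsilon_{2r-1}(\psi;B)\le e^{-2^{j-1}}\qquad\text{whenever }|B|\ge\ell_j.\tag{S6}$$

### c. Assembling the NN-fMPS

Take the largest $j$ with $3\ell_j\le R$, so that $2^j\ge cR/\log R$. If there is none, Eq. (3) holds with $\xi=0$ and $C$ large. Divide the chain into consecutive intervals $B_1,\dots,B_M$ of $\ell_j$ sites, with the last one absorbing the remainder. A shorter chain is treated as one interval.

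For $i\ge2$ and each configuration $b_i$, let $u^i_\beta(b_i)$ be the leading $2r-1$ left singular vectors of $\Psi_{b_i}$. If the space to the left of $B_i$ is too small, pad with zeros. These vectors can be chosen with definite parity, because $\psi$ has definite parity. Define the projectors

$$\Pi_i=\sum_{b_i,\beta}|u^i_\beta(b_i)\rangle\langle u^i_\beta(b_i)|\otimes|b_i\rangle\langle b_i|\otimes1,$$

and put $\xi=\Pi_2\Pi_3\cdots\Pi_M\psi$. Telescoping and (S6) give

$$\|\psi-\xi\|\le\sum_i\|(1-\Pi_i)\psi\|\le Ne^{-2^{j-1}}.$$

Applying the projectors in turn, starting with $\Pi_M$, gives

$$\langle b_1\cdots b_M|\xi\rangle=A^1(b_1,b_2)\,A^2(b_2,b_3)\cdots A^{M-1}(b_{M-1},b_M)\,A^M(b_M).$$

Here $A^i_{\beta\beta'}=\langle u^i_\beta(b_i),b_i|u^{i+1}_{\beta'}(b_{i+1})\rangle$ for $i<M$, with $u^1$ the scalar 1, and $A^M_\beta=\langle u^M_\beta(b_M),b_M|\psi\rangle$.

Label each $u^i_\beta$ by a basis vector of $\mathbb C^{2r|2r}$ of the same parity. Then $A^i$ changes the bond parity by the parity of $b_i$. The total parity of $\psi$ is carried by the last tensor.

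On every site of $B_i$ but the last, place the identity if $n_x$ is even. If $n_x$ is odd, place the matrix that swaps the two halves of $\mathbb C^{2r|2r}$. On the last site, place $A^i$ multiplied from the left by the inverse of the product of these matrices. All tensors now have fixed total parity, and their graded contraction is the matrix product above. Each depends only on $B_i\cup B_{i+1}$, which has fewer than $3\ell_j$ sites. Hence $\xi\in\mathcal N(4r,R)$. ∎

## S-3. Proof of Theorem 2

### a. Switching on the perturbation locally

We take $|\lambda|\le1$ and use quasi-adiabatic continuation [16,22]. Up to a phase, $\psi=\mathcal U\varphi$, where $\mathcal U$ is the time-one evolution under a generator $\sum_IK_I(t)$. The terms are even, Hermitian and supported on boxes $I$. For every $\beta<1$ they satisfy

$$\sup_{x,t}\sum_{I\ni x}e^{(\operatorname{diam}I)^\beta}\|K_I(t)\|\le C_\beta|\lambda|.$$

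For $G\subset\Lambda$, let $\mathcal U_G$ be the evolution that keeps only the terms with $I\subset G$, and put $\psi_G=\mathcal U_G\varphi$. Thus $\psi_\emptyset=\varphi$ and $\psi_\Lambda=\psi$.

Suppose $G\subset G'$ and $G'\setminus G\subset Q_\ell(z)$, with $\ell\ge1$. Then there is an even unitary $W$ supported in $Q_{2\ell}(z)$ such that

$$\|\psi_{G'}-\psi_G\|\le C|\lambda|\ell^2,\qquad\|\psi_{G'}-W\psi_G\|\le\eta(\ell).\tag{S7}$$

Here $\eta(\ell)\le2$, and $\eta(\ell)\le C_\beta e^{-\ell^\beta}$ for every $\beta<1$.

Indeed, the two generators differ only by terms that meet $Q_\ell(z)$, so Duhamel's formula gives the first bound. The unitary $\mathcal U_{G'}\mathcal U_G^\dagger$ is generated by Heisenberg evolutions of these terms over times at most 1. By the fermionic Lieb–Robinson bound [16], truncating that generator to $Q_{2\ell}(z)$ gives the second bound.

The quantity to be controlled is

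$$p(\ell)=\max_{G,z}\ \varepsilon_1\big(\psi_G;B_z(2\ell,4\ell)\big).$$

### b. Replacing a unitary by a substitution

**Lemma 2.** *Let $G,G',z,\ell$ be as in (S7), and let $\xi$ be any vector. There is an even operator $S$ supported in $Q_{4\ell}(z)$ with*

$$\|\psi_{G'}-S\xi\|\le\|\psi_G-\xi\|+2p(\ell)+\eta(\ell).\tag{S8}$$

*Operators $S$ of this kind have two further properties.*

*(i) If a ring $B'$, with any center, contains $Q_{4\ell}(z)$ and $\varepsilon_1(\xi;B')=0$, then $\varepsilon_1(S\xi;B')=0$.*

*(ii) A product of such operators with disjoint boxes $Q_{4\ell}$ maps $\mathcal N(D,R)$ into $\mathcal N(D,R+6\ell)$ and preserves monomial networks.*

*Proof.* Put $A=Q_{2\ell}(z)$ and $B=B_z(2\ell,4\ell)$. For each $b$, let $u_b$ be a leading left singular vector, of definite parity, of the conditional matrix of $\psi_G$. The projector $\Pi=\sum_b|u_b\rangle\langle u_b|\otimes|b\rangle\langle b|$ satisfies $\|(1-\Pi)\psi_G\|\le p(\ell)$.

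For each $b$, draw a configuration $a_b$ of $A$ with probability $|\langle a_b|u_b\rangle|^2$. Define

$$S_0=\sum_b\frac{|u_b\rangle\langle a_b|}{\langle a_b|u_b\rangle}\otimes|b\rangle\langle b|,\qquad S=WS_0.$$

These operators are even, and $S_0\Pi=\Pi$. The sampling probability cancels the squared denominator, so for every vector $\zeta$,

$$\mathbb E\|S_0\zeta\|^2=\sum_b\ \sum_{a:\langle a|u_b\rangle\ne0}\|\langle a,b|\zeta\rangle\|^2\le\|\zeta\|^2.$$

Now write $\psi_G-S_0\xi=(1-\Pi)\psi_G+S_0(\Pi\psi_G-\xi)$. Its root-mean-square norm is at most $2p(\ell)+\|\psi_G-\xi\|$. Some choice of the $a_b$ attains this bound. Fixing that choice and using (S7) proves (S8).

(i) Each row of $S$ in the occupation basis has at most one nonzero entry, in any ordering of the modes. Since $S$ is even and acts within $B'$, each conditional matrix of $S\xi$ is a multiple of a conditional matrix of $\xi$.

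(ii) Let $n$ have content $a$ on $A$ and $b$ on $B$, and let $n'$ be $n$ with $a$ replaced by $a_b$. The $n$ component of $S\xi$ is obtained from the $n'$ component of $\xi$ by applying

$$f(a,b)\,|a\rangle\langle a_b|,\qquad f(a,b)=\frac{\langle a|W|u_b\rangle}{\langle a_b|u_b\rangle}.$$

If $a$ and $a_b$ have different parities, then $f=0$, and we set the tensors in $A$ to zero. Otherwise $|a\rangle\langle a_b|$ is, up to sign, a product of on-site operators of which an even number are odd.

On a fixed spanning tree of $A$, there is a unique set of edges whose odd-degree vertices are exactly the sites of these odd operators. Attach a one-dimensional odd bond to each such edge. Every on-site operator then becomes an even tensor. Their contraction equals $|a\rangle\langle a_b|$ up to a sign determined by $(a,b)$.

Apply these tensors to $T^{[x]}(n')$ and fuse parallel bonds. Since $\mathbb C^{m|m}\otimes\mathbb C^{0|1}\cong\mathbb C^{m|m}$, the bond dimension is unchanged. The fusion only permutes basis vectors and multiplies them by local signs, so monomial tensors remain monomial. Absorb $f$ and the overall sign into the tensor at $z$.

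For disjoint boxes, make all the substitutions at once. Each $n'_y$, and each added tensor at a site $y$, depends only on $n$ within distance $6\ell$ of $y$. The range therefore increases by at most $6\ell$. ∎

### c. From small rings to long rings

Let $\ell\ge R_0$. Consider any $G$ and any ring $B=B_z(s,s+9\ell)$, with core $B^\circ=B_z(s+4\ell,s+5\ell)$. Choose a maximal set of points $z_1,\dots,z_M$ in $B^\circ$ at mutual distances greater than $\ell$. The boxes $Q_\ell(z_i)$ cover $B^\circ$, every $Q_{4\ell}(z_i)$ lies in $B$, and $M\le C(1+s/\ell)^2$ with $C$ universal.

Let $G_0$ be $G$ with these boxes $Q_\ell(z_i)$ removed. Boxes are connected, so every term of $\mathcal U_{G_0}$ lies entirely on one side of $B^\circ$. Thus $\mathcal U_{G_0}$ is a product of an inner and an outer unitary. Consequently $\psi_{G_0}$ satisfies (b) and (c) for $B^\circ$, and hence for $B$.

Restore the removed parts of $G$ one box at a time. Starting from $\xi=\psi_{G_0}$ and applying (S8) and Lemma 2(i) at each step gives

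$$\varepsilon_1(\psi_G;B)\le M\,[2p(\ell)+\eta(\ell)].\tag{S9}$$

By (S7), $\psi_G$ is also within $M\eta(\ell)$ of $W_M\cdots W_1\psi_{G_0}$. These unitaries act inside $B$, so the reduced state of the latter vector on $XY$ is a product. Its trace distance from $\rho_{XY}$ is at most $2M\eta(\ell)$, and the same holds for both marginals. Therefore, for $\psi_G$,

$$\theta(B)\le6M\eta(\ell).\tag{S10}$$

### d. The bootstrap

Fix an integer $q\ge4$ and put $\ell'=9q\ell$. The ring $B_z(2\ell',4\ell')$ consists of $2q$ rings of width $9\ell$, each with $M\le Cq^2$. Among the first $2q-1$ of them, apply (S9) and (S1) to the odd-numbered rings, and (S10) to the even-numbered ones.

Applying (S2) with $k=2$ a total of $q-1$ times, and using $\mu_2\le1$, bounds $\mu_2$ of their union by $C_q[(p+\eta)^q+\eta^{1/2}]$. Equation (S1) and the monotonicity of $\varepsilon_1$ then give, after enlarging $C_q$,

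$$p(9q\ell)\le C_q\big[p(\ell)^{q/2}+\eta(\ell)^{1/4}\big].\tag{S11}$$

The constant $C_q\ge1$ depends only on $q$.

Choose $g_q$ with $C_qe^{-g_qq/6}\le\frac12$, and put $\ell_j=(9q)^j\ell_0$. We claim that, for $\ell_0$ sufficiently large and independent of $\Lambda$,

$$p(\ell_0)\le e^{-g_q}\quad\Longrightarrow\quad p(\ell_j)\le\exp[-g_q(q/3)^j]\ \text{ for all }j.\tag{S12}$$

Assume the bound at step $j$. By the choice of $g_q$, the first term of (S11) is at most half the bound claimed at step $j+1$. For the second term, take $\beta<1$ with $(9q)^\beta\ge q/3$. Then $\eta(\ell_j)\le C_\beta\exp[-\ell_0^\beta(q/3)^j]$. For large $\ell_0$, the second term is therefore also at most half the claimed bound, for every $j$. This proves (S12).

To start the induction, take $q=4$ and fix such an $\ell_0\ge R_0$. Put $G^-=G\setminus Q_{4\ell_0}(z)$. The unitary $\mathcal U_{G^-}$ acts only outside $B_z(2\ell_0,4\ell_0)$, so $\psi_{G^-}$ has $\varepsilon_1=0$ for this ring by (b). The first bound in (S7) gives $p(\ell_0)\le C|\lambda|\ell_0^2$. This is below $e^{-g_4}$ when $|\lambda|\le\lambda_0$, which defines $\lambda_0$.

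Now $p$ tends to zero along the scales $36^j\ell_0$, uniformly in $\Lambda$. For any larger $q$, one of these scales can serve as the starting point of (S12), with no further condition on $\lambda$. We obtain

$$p(\ell_j)\le\exp(-c_q\ell_j^{\alpha_q}),\qquad\alpha_q=\frac{\log(q/3)}{\log(9q)}\xrightarrow[q\to\infty]{}1.\tag{S13}$$

### e. Assembling the NN-fPEPS

Given $\alpha<1$, choose $q$ with $\alpha_q>\alpha$. Let $\ell$ be the largest $\ell_j$ with $R_0+486\ell_j\le R$. If there is none, Eq. (4) holds with $\xi=0$ and $C_\alpha$ large. Otherwise $\ell\ge cR$.

Cover $\Lambda$ by boxes $Q_\ell(z)$ centered on a grid of spacing $\ell$ in $\Lambda$. Divide the centers into 81 classes of spacing $9\ell$. Within one class, the boxes $Q_{4\ell}(z)$ are disjoint.

Start from $G=\emptyset$ and $\xi=\varphi$. Add the boxes to $G$ class by class, applying Lemma 2 to $\xi$ for each box. By Lemma 2(ii), the final $\xi$ has bond dimension $D$ and range at most $R_0+81\cdot6\ell\le R$, and it is monomial if $\varphi$ is. There are at most $N$ boxes, so (S8) and (S13) give

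$$\|\psi-\xi\|\le N\,[2p(\ell)+\eta(\ell)]\le C_\alpha Ne^{-R^\alpha}.\qquad∎$$

## S-4. Reference states

### a. Products of clusters

Fix an occupation configuration $n^0$ with the same parity as $\varphi$ on every cluster. The state $|n^0\rangle$ is a network with trivial bonds. On each cluster, the $n$ component of $\varphi$ is obtained from it by a multiple of the even operator $|n\rangle\langle n^0|$. The spanning-tree construction of Lemma 2(ii) gives a monomial network with $D=2$ and range at most the largest cluster diameter. This proves (a).

If $R_0$ exceeds that diameter, no cluster meets both $X$ and $Y$. After reordering the modes of $B$, $\varphi$ is a tensor product of a state on $X\cup B_1$ and a state on $B_2\cup Y$, where $B=B_1\sqcup B_2$. Both (b) and (c) follow.

### b. Toric code

Take the equal superposition of closed loops on the edges of a planar square grid. Assign each edge to one of its endpoints, and store its qubit in the spin of a singly occupied orbital. Site parities are then fixed, and the amplitude is a product of local constraints. This gives (a) with trivial bonds. After fixing a sufficiently wide ring, no constraint involves both $X$ and $Y$, which gives (b).

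The stabilizers are products of a cycle of the grid and a cycle of its dual, with the outer face counted as one dual vertex. Suppose such a cycle is supported in $X\cup Y$. Its part in $X$ has even degree at every vertex except possibly the outer one. The sum of all degrees is even, so the degree is even there too. Thus every stabilizer on $X\cup Y$ is a product of stabilizers on $X$ and on $Y$, which gives (c).

## S-5. Proof of Theorem 3

### a. Upper bound

An isolated dimer has a unique ground state, with energy $-\sqrt{U^2/4+4}$. The next level has energy $-\max(1,U/2)$, which is strictly higher. By gap stability [16] and S-4a, Theorem 2 applies with $D=2$ to every rectangle made of whole dimers, with uniform constants.

Fix $\alpha<\alpha'<1$. Cut the lattice along lines spaced by an even integer $M\approx\exp(R^{\alpha'}/3)$, without cutting any dimer. Approximate the ground state of each block by Theorem 2, and let $\xi$ be the product of these approximations. It is a monomial element of $\mathcal N(2,R)$.

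The cut bonds have total norm $O(N/M)$. Each block state has norm error $O(M^2e^{-R^{\alpha'}})$, so for large $R$ it is nonzero and its energy error per site is of at most that order. Hence

$$\frac{E(\xi)-E_0}{N}\le C\big(M^{-1}+M^2e^{-R^{\alpha'}}\big)\le C_\alpha e^{-R^\alpha}.$$

For bounded $R$, any occupation basis state satisfies Eq. (6) after enlarging $C_\alpha$.

### b. Lower bound

At $U=0$, the one-particle Hamiltonian is $h_x\otimes1+1\otimes h_y$, with $|h_x|\ge1-\lambda$ and $\|h_y\|\le2\lambda$. Its spectrum stays at least $1/4$ away from zero. Its Fermi projector is that of $h_x$, so $\psi$ is a product of ground states of dimerized chains.

On the infinite chain, the entries of the Fermi projector between the two sublattices are proportional to the Laurent coefficients of

$$\left[\frac{1+\lambda z}{1+\lambda/z}\right]^{1/2}.$$

This function has branch points both inside and outside the unit circle, so neither half of its Laurent series is rational. By Kronecker's theorem, the Hankel block joining two half-chains has infinite rank. Hence the rank $k(s)$ of the block joining $s$ consecutive sites to the rest of the chain tends to infinity with $s$.

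For a Slater determinant, a block of rank $k$ gives Schmidt rank $2^k$. An $s\times s$ square $Q$ therefore has Schmidt rank at least $2^{sk(s)}$. Fix an even $s$ for which this exceeds $D^{4s}$, and use squares made of whole dimers.

A pure fPEPS $\xi$ has reduced rank at most $D^{4s}$ on $Q$. Because $h_x$ is gapped, the reduced state of $\psi$ on $Q$ approaches its infinite-volume value as $Q$ moves away from the boundary. So there is $\delta_D>0$ such that every square beyond a fixed distance from the boundary satisfies

$$\|\rho_Q(\xi)-\rho_Q(\psi)\|_1\ge\delta_D.\tag{S14}$$

For each mode $i$, write $c_i=f_i+g_i^\dagger$. Here $f_i$ annihilates particles in the upper band and $g_i$ annihilates holes in the lower band. Then

$$H-E_0\ge\tfrac14\sum_i\big(f_i^\dagger f_i+g_i^\dagger g_i\big).$$

Let $q_Q$ be the expectation of the sum over the modes of $Q$ in the normalized state $\xi$.

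By Wick's theorem, any monomial in the operators $c_i,c_i^\dagger$ of $Q$ equals its expectation in $\psi$ plus a bounded number of normal-ordered products of the $f$, $g$ and their adjoints. The coefficients are bounded. Each product has an annihilator on the right or a creator on the left, so its expectation in $\xi$ is at most $q_Q^{1/2}$ in modulus. It follows that

$$\|\rho_Q(\xi)-\rho_Q(\psi)\|_1\le C_s\,q_Q^{1/2}.$$

With (S14), this gives $q_Q\ge(\delta_D/C_s)^2$. For large $L$ there are at least $N/(2s^2)$ disjoint such squares. Part (ii) follows with $e_D=\delta_D^2/(8s^2C_s^2)$. ∎
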